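```latex
\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ra}{\mathsf a}
\newcommand{\nl}{\mathsf n}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\newcommand{\SP}{\#\mathsf P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Exp}{Exp}
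\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}

\title{Unipotent Kronecker coefficients for three arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unipotent characters of $\GL_n(\FF_q)$ are the $q$-analogs of the irreducible characters of the symmetric group. We give a positive rule for their tensor product multiplicities $U_{\lambda\mu\nu}(q)$, valid for all partitions $\lambda,\mu,\nu$ of $n$ and every $q\ge2$. The objects counted can be verified in time polynomial in $n$ and $\log q$, so these multiplicities are in $\SP$. They are highest weight words in crystals for a star-shaped Kac--Moody algebra, with colored letters. The numbers of colors are values of the cuspidal polynomials of Bozec and Schiffmann. Our main tool for constructing the colors is an asymptotic expansion of these polynomials which is skew-invariant under the Weyl group.
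\end{abstract}
\maketitle

\section{Introduction}

For partitions $\lambda,\mu,\nu$ of $n$, write $g_{\lambda\mu\nu}$ for the Kronecker coefficient of the symmetric group $S_n$. The same partitions index the unipotent characters $\chi^\lambda$ of $\GL_n(\FF_q)$, that is, the constituents of its permutation character on complete flags. Here $\chi^{(n)}$ is trivial and $\chi^{(1^n)}$ is the Steinberg character. The \emph{unipotent Kronecker coefficient} $U_{\lambda\mu\nu}(q)$ is the multiplicity of $\chi^\nu$ in $\chi^\lambda\chi^\mu$. For either family, the Kronecker problem asks for a positive rule. We give this its usual precise meaning, membership in $\SP$: the coefficient should count objects that can be written down and verified in polynomial time, partitions being given in unary.

For $S_n$, the known rules all restrict the shapes. Blasiak \cite{Bla} found one when a shape is a hook (see also Liu \cite{Liu}), and Lauda and Panova \cite{LP} when a shape has two rows. Pak and Slonim \cite{PS} found one that is correct for almost all triples, and they expect that none exists for all triples.

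For $\GL_n(\FF_q)$, computations of Hiss, L\"ubeck and Mattig \cite{HL} suggested that $U_{\lambda\mu\nu}(q)$ is a polynomial with nonnegative coefficients. Letellier \cite{Let} proved this using the geometry of quiver varieties, and showed that $U_{\lambda\mu\nu}$ is nonzero whenever $g_{\lambda\mu\nu}$ is. His argument does not yield objects to count. This paper provides them, with no condition on the shapes or on the field.

\begin{theorem}\label{t main}
The function $(\lambda,\mu,\nu,q)\mapsto U_{\lambda\mu\nu}(q)$ is in $\SP$. Here $\lambda,\mu,\nu$ are arbitrary partitions of the same integer and $q\ge2$ is an arbitrary integer, written in binary.
\end{theorem}

In particular, the Kronecker problem for unipotent characters has a positive solution over each fixed finite field, including $\FF_2$. We do not solve the Kronecker problem for $S_n$; Section~\ref{s final} describes what separates the two.

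The rule has two layers. The first (Theorem~\ref{t rule}) is an explicit crystal rule in the style of Littlewood and Richardson. Its letters carry weights $\Gamma_d(q)$, indexed by the triples $d=(\lambda,\mu,\nu)$ of partitions of some $m$ with $\lambda_1+\mu_1+\nu_1\le m$. This layer follows fairly directly from the Borcherds algebra attached to a quiver in \cite{BS,DHS}. It is related to Jurisich's free subalgebra theorem \cite{Jur} and to the path model of Joseph and Lamprou \cite{JL}.

The second layer (Theorem~\ref{t colors}) realizes each weight as the size of a set of colors, and occupies most of the paper. The colors are not tableaux. They come from the \emph{effective subtraction} of Pak and Robichaux, as used in \cite{PS}, in which a large computable term pays for many small signed ones. In \cite{PS} such a term is available for typical triples. Here the first layer leaves only two kinds of triples: those for which $\Gamma_d$ can be computed outright, and those for which a dominant term exists. For small $q$ the dominance is not visible in the character formula. It depends on cancellations that we detect using the Weyl group.

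The paper is arranged as follows. Section~\ref{s background} gives background on symmetric functions and Kac polynomials. Section~\ref{s rule} states the rule and reduces Theorem~\ref{t main} to Theorem~\ref{t colors}. Section~\ref{s expansion} develops the asymptotic expansion, and Section~\ref{s colors} uses it to finish the proof. Section~\ref{s final} compares the rule with the case of $S_n$.

\section{Unipotent characters and star-shaped quivers}\label{s background}

\subsection{Symmetric functions}
We follow \cite{Mac} and use three alphabets $X,Y,Z$. Throughout, $t=q^{-1}$, $(t)_k=\prod_{i=1}^k(1-t^i)$, $\gb ab$ is the Gaussian binomial in $t$, and $\ord$ is the order at $t=0$. In the plethystic operations $\Exp$ and $\Log$, $t$ is treated as a variable. Constants implied by $O(\cdot)$ are absolute unless we say otherwise.

Let $H_\kappa=Q_\kappa[X/(1-t);t]$ be the modified Hall--Littlewood function and $b_\kappa=\prod_j(t)_{\kappa'_j-\kappa'_{j+1}}$. For $\theta\subseteq\eta$ put $j_i=\eta'_i-\theta'_i$ and
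\[
\mA(\eta,\theta)=\prod_i\gb{\eta'_i-\eta'_{i+1}}{j_i},\qquad
\mB(\eta,\theta)=(-1)^{|\eta/\theta|}\prod_it^{\binom{j_i}2}\gb{\eta'_i-\theta'_{i+1}}{j_i}.
\]
The other entries of these matrices are zero. For a single variable $x$ we have (see \cite{Las})
\begin{equation}\label{e branch}
H_\eta[X-x]=\sum_\theta(-x)^{|\eta/\theta|}\mA(\eta,\theta)H_\theta,\qquad
H_\eta[X+x]=\sum_\theta(-x)^{|\eta/\theta|}\mB(\eta,\theta)H_\theta .
\end{equation}
In particular $\mA\mB=1$. Write $(k|\eta)$ for the partition with columns $k,\eta'_1,\eta'_2,\dots$, and $E_k=e_k[X/(1-t)]$. For $k\ge\ell(\eta)$, the Pieri rule \cite[III (3.2)]{Mac} reads
\begin{equation}\label{e pieri}
H_\eta E_k=\sum_\theta\mA(\eta,\theta)\,\frac{H_{(k+j|\theta)}}{(t)_{k+j-\ell(\eta)}},\qquad j=|\eta/\theta| .
\end{equation}

\subsection{A Lorentzian form}
A \emph{vector} is a quadruple $u=(k;\alpha,\beta,\gamma)$, where $k=|u|$ is a real number, the \emph{size}, and $\alpha,\beta,\gamma$ are finitely supported real sequences, the \emph{legs}. Set
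\[
\ip{u}{\tilde u}=k\tilde k-\alpha\cdot\tilde\alpha-\beta\cdot\tilde\beta-\gamma\cdot\tilde\gamma .
\]
Let $\cP$ be the cone of vectors whose legs are nonnegative and each have sum at most $k$. Let $\cF\subset\cP$ consist of those with weakly decreasing legs and $\alpha_1+\beta_1+\gamma_1\le k$. Then $\ip uv\ge0$ for $u\in\cP$ and $v\in\cF$.

A \emph{triple} is a vector $d=(m;\lambda,\mu,\nu)$ with $\lambda,\mu,\nu\vdash m\ge1$. We write $s_d=s_\lambda[X]s_\mu[Y]s_\nu[Z]$ and
\[
\delta=m-\lambda_1-\mu_1-\nu_1,\qquad D=1+\tfrac12\ip dd,\qquad
N=\max_{\pi\in\{\lambda,\mu,\nu\}}\min(\pi_1,\ell(\pi)).
\]
We call $N$ the \emph{width}. A triple is \emph{reduced} if $\delta\ge0$. It is \emph{null} if it is an integer multiple of one of the \emph{primitive null triples}, which up to the order of the legs are
\[
(3;1^3,1^3,1^3),\qquad(4;2^2,1^4,1^4),\qquad(6;3^2,2^3,1^6).
\]

\begin{lemma}\label{l depth}
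Two reduced triples are orthogonal only if they are multiples of the same primitive null triple. If $d$ is reduced of width $N\ge12$, then $\ip vd\ge N|v|/84$ for all $v\in\cF$.
\end{lemma}
\begin{proof}
Let $v=(k;\alpha,\beta,\gamma)\in\cF$ be nonzero. Let $A_1$ be a random variable equal to $1/a$ with probability $a(\lambda_a-\lambda_{a+1})/m$. Let $B_1$ be an independent one equal to $1/a$ with probability $a(\alpha_a-\alpha_{a+1})/k$, and to $0=1/\infty$ otherwise. Then $\mathbb EA_1=\lambda_1/m$, $\mathbb EB_1=\alpha_1/k$ and $\mathbb E\min(A_1,B_1)=\alpha\cdot\lambda/km$. Doing the same for the other legs gives
\[
\Theta:=\frac{2\ip vd}{km}=\Big(1-\sum_i\mathbb EA_i\Big)+\Big(1-\sum_i\mathbb EB_i\Big)+\sum_i\mathbb E|A_i-B_i| .
\]
All three summands are nonnegative. If $\Theta=0$, then $A_i=B_i$ are constants with sum $1$, which proves the first claim.

For the second, suppose $\lambda$ has at least $N$ rows and at least $N$ columns. Choose values $1/a_i$ of the $B_i$ with $\mathbb E|A_i-1/a_i|\le\mathbb E|A_i-B_i|$. Then $|1-\sum1/a_i|\le\Theta$. If $a_1\le6$, then $\Theta\ge N/12m$, since $A_1\le1/12$ with probability at least $N/m$. If $a_1\ge7$ and $1/a_2+1/a_3<1$, then $\Theta\ge1-\frac56-\frac17\ge N/42m$. If $1/a_2+1/a_3\ge1$, then $1/a_1\le\Theta$, so $N/m\le\mathbb EA_1\le2\Theta$.
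\end{proof}

Let $\mathbf1_i$ be the $i$-th unit sequence. The \emph{simple roots} are $\ra_0=(1;\mathbf1_1,\mathbf1_1,\mathbf1_1)$ and the \emph{leg roots} $\ra_{X,i}=(0;\mathbf1_{i+1}-\mathbf1_i,0,0)$, $\ra_{Y,i}$, $\ra_{Z,i}$. On them the form is minus the Cartan matrix of a star with three legs. They all have height $1$ for
$\hgt(u)=\sum_ii(\alpha_i+\beta_i+\gamma_i)-2k$.
The Weyl group $W$ has the dot action
\[
s_\ra\cdot u=u+(\ip u\ra+1)\,\ra ,
\]
which preserves $\ip uu+2\hgt(u)$. On a leg it is the usual straightening of Schur functions. We abbreviate $s_{\ra_0}$ to $s_0$.

\subsection{Kac polynomials and cuspidal polynomials}
Let $\UU=1+\sum_dU_d(q)s_d$, summed over all triples. Its monomial coefficients count orbits of $\GL_m(\FF_q)$ on triples of partial flags. The following identities combine Hua's formula \cite{Hua}, in the form given in \cite{HLRV}, with \cite{Let}. First,
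\begin{equation}\label{e hua}
\UU=\Exp\big((q-1)\Log\Omega\big),\qquad\Omega=\sum_\kappa\omega_\kappa,\qquad
\omega_\kappa=t^{(3|\kappa|-\kappa'\cdot\kappa')/2}\,\frac{H_\kappa[X]H_\kappa[Y]H_\kappa[Z]}{b_\kappa}.
\end{equation}
Second, take $n$ variables in each alphabet and the star whose legs have $n-1$ vertices. Put $x^u=X^\alpha Y^\beta Z^\gamma$ and $\Delta=\prod_{i<j}(1-X_j/X_i)(1-Y_j/Y_i)(1-Z_j/Z_i)$. Then
\begin{equation}\label{e P}
P:=\Delta/\UU=\Exp\Big(-\sum_uA_u(q)x^u\Big),
\end{equation}
where $u$ runs over the positive roots and $A_u$ is the Kac polynomial. By \cite{Kac}, $A_u$ is monic of degree $1+\frac12\ip uu$ and is constant on the positive roots of a $W$-orbit.

For a triple $d$ define $C_d(q)=-[s_d]\UU^{-1}$. This equals $-[x^d]P$ when $n\ge|d|$.

\begin{proposition}\label{p cusp}
\leavevmode
\begin{enumerate}
\item[(i)] $[x^{w\cdot u}]P=\operatorname{sgn}(w)[x^u]P$ for $w\in W$.
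\item[(ii)] If $\nl$ is a primitive null triple, then $1-\sum_{j\ge1}C_{j\nl}T^j=\prod_{j\ge1}(1-qT^j)$.
\item[(iii)] If $d$ is reduced and not null, then $C_d\in\NN[q]$.
\item[(iv)] If $d$ is reduced of width at least $8$, then $C_d$ is monic of degree $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
A simple reflection permutes the other positive roots, which gives (i). On the affine subdiagram supporting $\nl$, the polynomial $A_{j\nl}$ is $q$ plus the root multiplicity. So there $P$ is the affine Weyl denominator times $\prod_j(1-qx^{j\nl})$, which gives (ii).

Part (iii) is the positivity of the absolutely cuspidal polynomials, conjectured in \cite{BS} and proved by Davison, Hennecart and Schlegel Mejia \cite{DHS}. They show that $\sum A_u(q)x^u$ is the graded character of the positive part of a graded Borcherds algebra. Its real simple roots are the vertices, and its imaginary simple roots lie in the fundamental region, which here consists of the reduced triples. By Borcherds' denominator formula, $C_d$ enumerates the sets $S$ of pairwise orthogonal imaginary simple roots with sum $d$, with sign $(-1)^{|S|-1}$. By Lemma~\ref{l depth}, only singletons occur.

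For (iv) it suffices that $1+\frac12\ip dd>\sum_j(1+\frac12\ip{u_j}{u_j})$ whenever $d$ is a sum of two or more positive roots $u_j$. By \cite[Theorem 8.1]{CB}, this holds in the fundamental region with three exceptions: $d$ is null; the support has a bridge with both ends of dimension $1$; or $d$ restricts to a null vector on an affine subdiagram joined to the rest by one edge, ending at a vertex of dimension $1$. The nonzero coordinates of $d$ strictly decrease along each leg. So the second case is impossible, and in the others each shape has at most $7$ rows.
\end{proof}

\section{Unipotent Kronecker coefficients for arbitrary shapes}\label{s rule}

\subsection{Crystal words}
Fix $n$ and the Kac--Moody algebra of the star in \eqref{e P}. Let $B(\Lambda)$ be its crystal of highest weight $\Lambda$, let $\Lambda_0$ be the fundamental weight of the central vertex, and identify $x^u$ with $e^{-u}$. If $d$ is reduced and $|d|\le n$, then $-d$ is dominant.

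\begin{definition}
A \emph{letter} is a pair $(d,b)$, where $d$ is a reduced triple of size at most $n$ and $b\in B(-d)$. It is \emph{linked} to $(d',b')$ if $d=j\nl$ and $d'=j'\nl$ for a primitive null triple $\nl$ and some $j<j'$, and $b\otimes b'$ lies in the Cartan component $B(-d-d')$.

A \emph{word} consists of an element $b_0\in B(n\Lambda_0)$ and letters $(d_1,b_1),\dots,(d_r,b_r)$, $r\ge0$, none of which is linked to the next. Its \emph{content} is $n\Lambda_0-\sum_{j\ge0}\operatorname{wt}(b_j)$. It is \emph{Yamanouchi} if $b_0\otimes\dots\otimes b_r$ is killed by the raising operators of all the leg roots.
\end{definition}

For a reduced triple $d$, set $\Gamma_d=q$ if $d$ is null and $\Gamma_d=C_d$ otherwise.

\begin{theorem}[Unipotent Kronecker Rule]\label{t rule}
For all $\lambda,\mu,\nu\vdash n$,
\[
U_{\lambda\mu\nu}(q)=\sum\Gamma_{d_1}(q)\cdots\Gamma_{d_r}(q),
\]
where the sum is over the Yamanouchi words of content $(n;\lambda,\mu,\nu)$.
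\end{theorem}
\begin{proof}
We ignore monomials of size greater than $n$. Let $P_0=\sum_w\operatorname{sgn}(w)x^{w\cdot0}$. Proposition~\ref{p cusp}(i) and the Weyl--Kac formula give
\[
P=P_0\Big(1-\sum_{d\text{ reduced}}C_d\ch B(-d)\Big),\qquad
\Delta=P_0\,e^{-n\Lambda_0}\ch B(n\Lambda_0).
\]
For the second identity, note that any $w$ involving $s_0$ contributes a monomial of size greater than $n$.

A product $b_1\otimes\dots\otimes b_r$ with $b_i\in B(-j_i\nl)$ lies in the Cartan component if and only if each adjacent pair does. To see this, use Lakshmibai--Seshadri paths \cite{Lit}, parametrizing those of shape $-j\nl$ by $[0,j]$. The condition on a turn at time $s$ depends only on $s$ modulo $1$, and at an integer time it only says that the direction decreases in the Bruhat order. So a concatenation is again such a path exactly when this holds at each junction.

Hence, by Proposition~\ref{p cusp}(ii), $1-\sum C_d\ch B(-d)$ is the generating function of the sequences in which every letter is linked to the next, each letter having weight $-\Gamma_de^{\operatorname{wt}(b)}$. By the reciprocity theorem of \cite{CSV}, its inverse is the generating function of the sequences in which no letter is linked to the next, with weights $\Gamma_de^{\operatorname{wt}(b)}$. So $\UU=\Delta/P$ is the generating function of words.

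Crystal operators preserve linkedness of adjacent letters. The words with given $d_1,\dots,d_r$ and content of size $n$ therefore form a finite normal crystal for the three legs, whose Schur coefficients count its highest weight elements.
\end{proof}

\begin{example}
Take $\lambda=\mu=\nu=(1^3)$. The only reduced triple of size at most $3$ is $\nl=(3;1^3,1^3,1^3)$. There is one Yamanouchi word with no letters. There is one more, consisting of the highest elements of $B(3\Lambda_0)$ and $B(-\nl)$. So the Steinberg character of $\GL_3(\FF_q)$ occurs $q+1$ times in its square. For $q=2$ the character table gives $(512-56+48)/168=3$.
\end{example}

\subsection{Colored words}
The main work of the paper is to prove the following; this is completed in Section~\ref{s colors}.

\begin{theorem}\label{t colors}
The function $(d,q)\mapsto\Gamma_d(q)$, for reduced triples $d$ and integers $q\ge2$ in binary, is in $\SP$.
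\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t main}]
Call the witnesses for $\Gamma_d(q)$ the \emph{colors} of $d$. By Theorem~\ref{t rule}, $U_{\lambda\mu\nu}(q)$ counts the Yamanouchi words of the given content together with a color for each letter. Such a word has at most $n$ letters, and each $b_j$ is obtained from a highest element by $O(n^2)$ lowering operators.

Realize each $B(\Lambda)$ in $\ZZ^\infty$ as in \cite{Nak}, using a periodic sequence of vertices. Then each $b_j$ is a unique integer vector of polynomial size, and the crystal operators are explicit piecewise linear maps. Membership in $B(\Lambda)$, or in a Cartan component, is tested by applying raising operators and checking that the highest element is reached. So all conditions can be verified in polynomial time.
\end{proof}

\section{An asymptotic expansion of cuspidal polynomials}\label{s expansion}

In this section $d=(m;\lambda,\mu,\nu)$ need not be reduced, and $\delta_-=\max(0,-\delta)$. Put
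\begin{equation}\label{e f}
M=\frac{(1-t)(t)_\infty^2}{\prod_h(1-t^h)},\qquad f=\frac{t^DC_d}{M},
\end{equation}
where $h$ runs over the hook lengths of all three shapes. We will write $f$ as a sum of pieces $f_k$. Each piece has many signed terms, but vanishes to an order high enough to outweigh their number.

\subsection{Splittings}
A \emph{splitting} of $u\in\cP$ is an expression $u=\sum_je_j$ with real vectors $e_j\in\cP$. The next lemma is a version of Kac's inequality for the fundamental region \cite{Kac}.

\begin{lemma}\label{l split}
Let $d\in\cP$ have size $m>0$, weakly decreasing legs, and $\ip dd\ge0$.
\begin{enumerate}
\item[(i)] If $e\in\cP$ has size $\tau m\le m/2$, then $\ip ed\ge\delta|e|$ and
$\ip e{d-e}\ge(1-2\tau)\ip ed+\tau^2\ip dd$.
\item[(ii)] If $d=\sum e_j$ is a splitting with all $|e_j|\le(1-\tau)m$, where $\tau\ge0$, then
\[\tfrac12\ip dd-\tfrac12\sum\ip{e_j}{e_j}\ge\tfrac18\tau^2\ip dd-\delta_-m.\]
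\item[(iii)] If $u=\sum e_j$ is a splitting and $k=|u|\le m/2$, then
\[\ip ud-\tfrac12\ip uu-\tfrac12\sum\ip{e_j}{e_j}\ge\frac{k^2}{2m^2}\ip dd-\delta_-k.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (i) is clear. The second says that $\ip{e-\tau d}{e-\tau d}\le0$, which holds because this vector has size $0$.

In (ii) and (iii), let $e$ be the sum of a uniformly random subset of the $e_j$. In both cases the left side equals $2\mathbb E\ip e{d-e}$. In (iii) we have $\mathbb E|e|=k/2$. In (ii), replace $e$ by the smaller of $e$ and $d-e$. Then $m\,\mathbb E|e|\ge\mathbb E\,|e|(m-|e|)=\frac14(m^2-\sum|e_j|^2)\ge\frac14\tau m^2$. Now apply (i) and $\mathbb E|e|^2\ge(\mathbb E|e|)^2$.
\end{proof}

\subsection{Column expansions}
To treat shapes with few columns, we allow any of the alphabets to be \emph{flipped}, which means substituting $X\mapsto-X$ plethystically. Flipping commutes with $\Exp$ and $\Log$, and sends $s_\eta$ to $\pm s_{\eta'}$.

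\begin{definition}
Let $F_k$, $k\ge1$, be symmetric functions in $X,Y,Z$ over $\ZZ((t))$, of degree at most $k$ in each alphabet. They have \emph{column expansions} if the following holds for every $p\ge1$ and every choice of flips. After flipping and restricting each alphabet to $p$ variables, $F_k$ is a sum of terms $g(t)X^\alpha Y^\beta Z^\gamma$, possibly zero, indexed by the bit strings of some length $O(k\log2p)$, such that:
\begin{enumerate}
\item[(E1)] the monomial and the integer $[t^j]g$ can be computed from the index in time polynomial in $k,p,|j|$;
\item[(E2)] if flipped legs are replaced by $0$, then $(k;\alpha,\beta,\gamma)$ has a splitting $\sum e_j$ for which
\[
|g(t)|\le\Big(\frac{2p}{1-|t|}\Big)^{O(k)}|t|^{-\frac12\sum\ip{e_j}{e_j}-O(k)}\qquad(0<|t|<1).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{l columns}
Let $z$ be $1-q$ or $-q$. The homogeneous components of $\Exp(z\Log\Omega)$ have column expansions. This remains true if $\Omega$ is restricted to the $\kappa$ with $\ell(\kappa)<l$, and then all $|e_j|<l$.
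\end{lemma}
\begin{proof}
Iterating \eqref{e branch} writes $H_\kappa[\pm X]$ as a sum over chains of $p$ steps from $\varnothing$ to $\kappa$. A chain is determined by the vectors $x_j\in\NN^p$ recording how many cells of column $j$ are added at each step. For $|t|\le1$, the product of its Gaussian binomials is at most a product of multinomial coefficients, hence at most $p^{|\kappa|}$. In the unflipped case there is also a factor $\prod_{i,j}t^{\binom{x_{ji}}2}$.

Thus $\Omega=1+\sum_\sigma u_\sigma$, where a \emph{block} $\sigma$ is a nonempty $\kappa$ with three chains. Each column of $\kappa$ gives a vector $e_j=(\kappa'_j;x_j,y_j,z_j)$, with flipped legs replaced by $0$. The term $u_\sigma$ is a monomial times $t^og_0(t)$, where $o\ge-\frac12\sum\ip{e_j}{e_j}$ and $g_0$ is a power series bounded by $(p^3/(1-|t|))^{|\kappa|}$.

By unique factorization into Lyndon words, $\Omega=\prod_w(1-(-1)^{\ell(w)}u_w)$, where $w$ runs over the Lyndon words in the blocks and $u_w$ is the product of the $u_\sigma$ along $w$. So $\Exp(z\Log\Omega)$ is a product of factors
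\[
\Exp\big(z\Log(1+Tg_0)\big)=\prod_{s\ge1}\big(1+T^sg_0(t^s)\big)^{z_s}=\sum_jT^jG_j(t).
\]
Here $T$ is a monomial times a power of $t$, and $z_s$ is defined by $\sum_{i|s}iz_i=z(t^s)$, so that $|z_s|\le2|t|^{-s}$. The $G_j$ have integer coefficients, computable in polynomial time. Suppose $|g_0|\le V$ on the disc of radius $|t|$, with $V\ge1$. On the circle $|T|=|t|/2V$ the product is at most $e^4$. Hence $|G_j(t)|\le e^4(2V/|t|)^j$.

Multiplying out gives one term for each multiset of Lyndon words, that is, for each sequence of blocks. A sequence of total size $k$ is specified by $k$ triples of variables and marks for the ends of columns and blocks. This takes $O(k\log2p)$ bits, and the bounds above give (E2).
\end{proof}

\subsection{An evaluation map}
Define a linear map on symmetric functions by
\[
\cR_\lambda(s_\eta)=\frac{s_{\lambda'/\eta'}(1,t,t^2,\dots)}{s_{\lambda'}(1,t,t^2,\dots)},
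\]
and let $\cR_d=\cR_\lambda\otimes\cR_\mu\otimes\cR_\nu$. If $F$ has degree $j$, then $[s_\lambda]FE_{m-j}=s_{\lambda'}(1,t,\dots)\cR_\lambda(F)$. Write $c(\square)$ for the content of a cell, $c(\alpha)$ for the sum of the contents of $\alpha$, and $y^\lambda=(t^{i-\lambda_i})_{i\ge1}$. Formula \eqref{e R} below is familiar from the topological vertex \cite{ORV}.

\begin{lemma}\label{l R}
We have
\begin{equation}\label{e R}
\cR_\lambda(s_\eta)=\sum_\alpha t^{c(\alpha)}s_\alpha(y^\lambda)\,s_{\eta/\alpha}(-t,-t^2,\dots).
\end{equation}
For $0<|t|<1$ we have $|\cR_\lambda(s_\eta)|\le(2/(1-|t|))^{|\eta|}\,|t|^{\eta\cdot\eta/2-\eta\cdot\lambda}$.
\end{lemma}
\begin{proof}
Take $\ell\ge\ell(\lambda),\ell(\eta)$. At $(1,t,\dots)$ we have $e_{a-b}=e_at^{\binom{b+1}2}\prod_{0\le i<b}(t^{-a}-t^{-i})$. So the ratio of the two $\ell\times\ell$ Jacobi--Trudi determinants is a factorial Schur polynomial, up to a power of $t$. Its tableau formula \cite[(6.16)]{Mac2} gives
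\[
\cR_\lambda(s_\eta)=\sum_T\prod_{\square\in\eta}\big(t^{c(\square)}y^\lambda_{T(\square)}-t^{\ell+1-T(\square)}\big),
\]
summed over semistandard tableaux with entries at most $\ell$. Expand the product and let $\ell\to\infty$. In a term of bounded order, the cells taking the first summand have bounded entries and the others have entries near $\ell$. This gives \eqref{e R}.

For the bound we may assume $\eta\subseteq\lambda$, since otherwise $\cR_\lambda(s_\eta)=0$. The cell $(i,j)$ has entry at least $i$. The absolute values of its factors, summed over all such entries, are at most $2|t|^{j-\lambda_i}/(1-|t|)$.
\end{proof}

We pass from monomials to Schur functions by \emph{straightening}. A symmetric polynomial $\sum g_\alpha X^\alpha$ equals $\sum g_\alpha s_\alpha$, and each $s_\alpha$ is $0$ or $\pm s_\eta$ for a partition $\eta$ majorized by $\alpha$. So $\eta$ is the image of $\alpha$ under a doubly stochastic matrix. Applying this matrix to the corresponding leg of each $e_j$ keeps $e_j$ in $\cP$ and does not decrease $\ip{e_j}{e_j}$. Hence (E2) persists, with a splitting of the straightened vector.

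\begin{lemma}\label{l term}
Let $\ip dd\ge0$ and $k\le m/2$. Take a column expansion of $F_k$, and suppose that every subdiagram of $\lambda$, $\mu$ or $\nu$ of size at most $k$ has at most $p$ rows (columns, for a flipped leg). Let $\phi$ be the sum of the first parts of the flipped shapes. Then $t^{km-\binom k2}\cR_d(F_k)$ is a sum of integer series with the same indices, computable in polynomial time, each bounded by $(2p/(1-|t|))^{O(k)}|t|^{E-O(k)}$, where
\[
E=\max\Big(\frac{k^2}{2m^2}\ip dd-k\delta_--k\phi,\ \ k\delta-k^2\Big).
\]
\end{lemma}
\begin{proof}
Straighten each term and apply $\cR_d$, which is a product of ratios of determinants. Let $u=\sum e_j$ be the straightened splitting. By Lemma~\ref{l R}, the exponent of $|t|$ is at least
\[\ip ud-\tfrac12\ip uu-\tfrac12\sum\ip{e_j}{e_j}-k\phi-O(k).\]
Lemma~\ref{l split}(iii) gives the first bound. The second follows from $\ip ud-k\phi\ge k\delta$ and $\ip ee\le|e|^2$.
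\end{proof}

\subsection{Removing a long column}
The largest terms of Hua's formula are those with one long column; compare \cite{Zve}. To separate that column from the rest we invert \eqref{e pieri}. A related inversion appears in \cite{LS}.

\begin{lemma}\label{l invert}
Let $\kappa=(k|\eta)$ with $k>|\eta|$. Then
\[
\frac{H_\kappa}{(t)_{k-\ell(\eta)}}=\sum_{\zeta}c_\zeta H_\zeta E_{|\kappa|-|\zeta|},
\]
where $c_\zeta$ is the sum, over $\eta\supseteq\theta\supseteq\pi\supseteq\zeta$ with $\ell(\theta)=\ell(\zeta)$, of
\[
\mB(\eta,\theta)\mA(\theta,\pi)\mB(\pi,\zeta)\,\big(1-t^{|\kappa|-|\pi|-\ell(\pi)}\big)\frac{\varphi_{\ell(\eta)}(t^k)}{\varphi_{\ell(\theta)+1}(t^k)},
\qquad\varphi_l(x)=\prod_{0\le i<l}(1-xt^{-i}).
\]
\end{lemma}
\begin{proof}
Index matrices by the subdiagrams of $\eta$ and put $x_\theta=t^{|\kappa|-|\theta|}$. By \eqref{e pieri} we must invert $\mA'$, where
\[
\mA'(\pi,\theta)=\mA(\pi,\theta)\frac{\varphi_{\ell(\pi)}(x_\theta)}{\varphi_{\ell(\theta)}(x_\theta)},\qquad
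\mB'(\theta,\zeta)=\mB(\theta,\zeta)\frac{\varphi_{\ell(\theta)}(x_\theta)}{\varphi_{\ell(\zeta)+1}(x_\theta)}.
\]
By \eqref{e branch}, $\sum_\theta\mA(\pi,\theta)\mB(\theta,\zeta)x_\theta^a$ is a multiple of the coefficient of $H_\zeta$ in $H_\pi[X+1-t^a]$. This coefficient is $Q_{\pi/\zeta}(1,t,\dots,t^{a-1};t)$, which vanishes for $0\le a<\ell(\pi)-\ell(\zeta)$. If $\ell(\pi)>\ell(\zeta)$, then $\varphi_{\ell(\pi)}/\varphi_{\ell(\zeta)+1}$ is a polynomial of degree less than $\ell(\pi)-\ell(\zeta)$, so $(\mA'\mB')(\pi,\zeta)=0$.

Let $\bar\mA,\bar\mB$ retain only the entries between partitions of equal length, so that $\bar\mA\bar\mB=1$. Let $\mathsf S$ be diagonal with entries $1-x_\theta t^{-\ell(\theta)}$. Then $\mA'\mB'=\bar\mA\mathsf S^{-1}\bar\mB$, so the inverse of $\mA'$ is $\mB'\bar\mA\mathsf S\bar\mB$.
\end{proof}

\begin{proposition}\label{p expansion}
There are symmetric functions $F_0=1,F_1,F_2,\dots$, independent of $d$ and having column expansions, such that for every triple $d$ with $\ip dd\ge0$,
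\[
f=\sum_{0\le k\le m/12}f_k+f_*,\qquad f_k=t^{km-\binom k2}\cR_d(F_k),\qquad
\ord f_*\ge\frac{\ip dd}{1152}-O\big((1+\delta_-)m\big).
\]
\end{proposition}
\begin{proof}
Write $\Omega=\Omega'+\Omega''$, where $\Omega''$ contains the $\kappa$ with $\ell(\kappa)\ge11m/12$. Up to degree $m$, the series $\Omega''$ enters \eqref{e hua} linearly, so
\[
\UU^{-1}\equiv\Exp\big((1-q)\Log\Omega'\big)+(1-q)\,\Omega''G,\qquad G=\Exp(-q\Log\Omega).
\]
Apply Lemma~\ref{l columns} with $p=m$ and no flips, straighten, and use Lemma~\ref{l split}(ii) with $\tau=1/12$. This shows that the contribution of the first summand to $f$ has the order claimed for $f_*$.

Now let $\kappa=(m-r|\eta)$ with $|\eta|\le r\le m/12$. Put $s=r-|\eta|$ and $l=\ell(\eta)$, let $G_s$ be the degree $s$ component of $G$, and let $\tilde H=\sum c_\zeta H_\zeta$ as in Lemma~\ref{l invert}. We have $b_\kappa=(t)_{m-r-l}\,b_\eta$, and $s_{\lambda'}(1,t,\dots)$ is $t^{(\lambda\cdot\lambda-m)/2}$ divided by $\prod_{h\in\lambda}(1-t^h)$. So $\kappa$ contributes to $f$ the quantity
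\begin{equation}\label{e kappa}
t^{rm-(r^2+\eta'\cdot\eta'+3s)/2}\;b_\eta^{-1}\prod_{i\in\ZZ,\ i<r+l}(1-t^{m-i})^{-2}\ \cR_d\big(G_s\,\tilde H[X]\tilde H[Y]\tilde H[Z]\big).
\end{equation}
Each term of $c_\zeta$ involves $m$ only through $O(r+1)$ factors $(1-t^{m-i})^{\pm1}$ with $i\le r+l$. Expand these and the infinite product in powers of $t^m$. The coefficient of $t^{wm}$ is independent of $m$. With $k=r+w$, it is at most $(2/(1-|t|))^{O(k)}|t|^{-w(r+l)}$. Collecting all terms with $r+w=k$ defines $F_k$, and $F_0=1$.

We check that these have column expansions. There are $2^{O(k)}$ choices of $r$, $\eta$ and the partitions in Lemma~\ref{l invert}, and the matrix entries are $2^{O(k)}$ for $|t|\le1$. Expand $G_s$ by Lemma~\ref{l columns} and the three functions $H_\zeta$ by \eqref{e branch}. Column $j$ of $\eta$ gives a vector of size $\eta'_j$ whose legs come from column $j$ of the three partitions $\zeta\subseteq\eta$. Increase the size of the first of these vectors, which may be zero, from $l$ to $l+w$. Together with the vectors from $G_s$, they form a splitting of size $k$. Then (E2) follows from
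\[
-\tfrac12r^2-\tfrac12l^2-w(r+l)=-\tfrac12k^2-\tfrac12(l+w)^2+w^2 .
\]

It remains to bound the terms of \eqref{e kappa} with $r+w>m/12$. The order estimate in Lemma~\ref{l term}, used with size $r$ and no flips, shows that they have order at least
\[\frac{r^2}{2m^2}\ip dd+w(m-2r)-O((1+\delta_-)m).\]
Either $r\ge m/24$ or $w\ge m/24$, and $\ip dd\le m^2$. This gives the bound on $f_*$.
\end{proof}

\subsection{Skew-invariance of the expansion}
By \eqref{e R} we can write
\begin{equation}\label{e au}
f_k=\sum_{u=(k;\alpha,\beta,\gamma)}a_u\,t^{k(m-2)}s_\alpha(y^\lambda)s_\beta(y^\mu)s_\gamma(y^\nu).
\end{equation}
Here $u\in\cP$ has partitions as legs, and $a_u\in\ZZ((t))$ does not depend on $d$. The summand has order $\ord a_u+\hgt(u)+\ip ud$.

The series $a_u$ is $t^{2k-\binom k2+c(\alpha)+c(\beta)+c(\gamma)}$ times the coefficient of $s_\alpha s_\beta s_\gamma$ in $F_k$, after the variables $-t,-t^2,\dots$ are adjoined to each alphabet. In (E2) we may delete the coordinates of the adjoined variables and then straighten. Since $c(\alpha)+\sum i\alpha_i\ge\frac12\alpha\cdot\alpha$, there is a splitting $u=\sum e_j$ with
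\begin{equation}\label{e naive}
\ord a_u+\hgt(u)\ge-\tfrac12\ip uu-\tfrac12\sum\ip{e_j}{e_j}-O(k).
\end{equation}

This is not yet enough: for some reduced $d$ of large width, it only shows that $\ord f_k$ grows linearly in $k$. The missing cancellation comes from the next result. Extend $a_u$ to all integer vectors by $a_{s_\ra\cdot u}=-a_u$ for the leg roots $\ra$, with $a_u=0$ if $u$ does not straighten to an index in \eqref{e au}.

\begin{proposition}\label{p reflect}
We have $a_{s_0\cdot u}=-a_u$ for every integer vector $u$.
\end{proposition}
\begin{proof}
The reflection $s_0$ commutes with the leg reflections of index at least $2$. So we may assume
\[u=\big(k;(k-n_1,\bar\alpha),(k-n_2,\bar\beta),(k-n_3,\bar\gamma)\big)\]
with partitions $\bar\alpha,\bar\beta,\bar\gamma$. Call $\pi=(n_1,n_2,n_3,\bar\alpha,\bar\beta,\bar\gamma)$ the \emph{type} of $u$ and $n=n_1+n_2+n_3$ its \emph{defect}. If $a_u\ne0$ then $n_1\ge|\bar\alpha|$, and similarly for the other legs, so there are finitely many types of each defect. The map $u\mapsto s_0\cdot u$ preserves the type and sends $k$ to $n+1-k$. Put $g_\pi(\xi)=\sum_ka_u\xi^k$. We must show that
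\[h_\pi(\xi):=g_\pi(\xi)+\xi^{n+1}g_\pi(1/\xi)=0.\]

Any $e\in\cP$ of defect $n'$ satisfies $-\frac12\ip ee\ge|e|^2-|e|n'$, and the defect is additive. So for the indices in \eqref{e au}, the bound \eqref{e naive} gives
\begin{equation}\label{e defect}
\ord a_u+\hgt(u)\ge k^2-2kn-O(k).
\end{equation}
Straightening does not increase the defect. Hence for a fixed type, $\ord a_u\ge k^2-O_\pi(k+1)$.

\smallskip
\textbf{Step 1.} We evaluate on a family of test triples. Fix integers $\delta,l_1,l_2,l_3$ and three partitions. For large $L$, let $d$ have size $m=3L+\sum l_i+\delta$, first rows $L+l_i$, then the rows of the fixed partitions, then as many rows of length $1$ as needed. In this step constants may depend on the fixed data. Since $\ip dd\sim6L^2$, the order of $f_*$ grows quadratically in $L$.

Let $\Pi$ be the product over the three legs of $\prod_{i>1}(1-y_i/y_1)$, and put $\Phi(d)=\Pi f$. Let $\bar y=(y_2,y_3,\dots)$. By cofactor expansion,
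\[
\prod_{i>1}(1-y_i/y_1)\,s_\alpha(y)=\sum_{j\in\ZZ,\ \bar\alpha}\big([s_\alpha]s_{(j,\bar\alpha)}\big)\,y_1^js_{\bar\alpha}(\bar y).
\]
So $\Pi f_k=\sum_\pi a_u\xi^kY_\pi$, where
\[
\xi=t^{\delta+1},\qquad
Y_\pi=(y^\lambda_1)^{-n_1}(y^\mu_1)^{-n_2}(y^\nu_1)^{-n_3}s_{\bar\alpha}(\bar y^\lambda)s_{\bar\beta}(\bar y^\mu)s_{\bar\gamma}(\bar y^\nu).
\]
An index $u$ of \eqref{e au} with defect $n$ has $\ip ud\ge k\delta+n(L-O(1))$. Each factor $y_i/y_1$ raises the defect by $1$ and the order by at least $L-O(1)$. By \eqref{e defect}, the terms of $\Pi f_k$ of defect $n$ therefore have order at least $n(L-2k-O(1))+k^2-O(k)$. As $k\le L/4+O(1)$, we get for each fixed $n_0$
\begin{equation}\label{e Phi}
\Phi(d)=\sum_{\pi:\ n\le n_0}g_\pi(\xi)Y_\pi+\big(\text{terms of order at least }(n_0+1)L-O(1)\big).
\end{equation}

\smallskip
\textbf{Step 2.} The triple $s_0\cdot d$ is again a test triple. It is obtained by adding $\delta+1$ to each first row, which changes $D$ to $D-\delta-1$, $\xi$ to $1/\xi$, and $Y_\pi$ to $\xi^nY_\pi$. The hooks in the first rows contribute exactly $\Pi/(t)_\infty^3$ to $M$, so $M/\Pi$ is unchanged. By Proposition~\ref{p cusp}(i), $\Phi(d)+\xi\Phi(s_0\cdot d)=0$.

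Fix $\delta$, and suppose inductively that $h_\pi(\xi)=0$ for all types of defect less than $n_0$. Insert \eqref{e Phi}, divide by $t^{n_0L}$, and let $L\to\infty$. Then $\sum h_\pi(\xi)\lim t^{-n_0L}Y_\pi=0$, summed over the types of defect $n_0$. As the $l_i$ and the fixed partitions vary, the $t^{l_i}$ and any finite number of entries of each $\bar y$ range over a Zariski dense set. So these limits are linearly independent functions of the data. Hence $h_\pi(t^j)=0$ for all $\pi$ and all integers $j$.

\smallskip
\textbf{Step 3.} Suppose $h_\pi=\sum_{k\in\ZZ}h_k\xi^k$ is nonzero, and let $o(j)=\min_k(\ord h_k+jk)$. Since $h_\pi(t^j)=0$, the minimum is attained at least twice. So the least minimizer drops by at least $1$ whenever $j$ increases by $1$, and $o(j)\le-j^2/2+O_\pi(j)$ as $j\to\infty$. But $\ord h_k\ge k^2-O_\pi(|k|+1)$ gives $o(j)\ge-j^2/4-O_\pi(j)$, a contradiction.
\end{proof}

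\begin{example}
Write $p_\lambda=\sum_iy^\lambda_i$. The terms $r=1$, $w=0$ of \eqref{e kappa} add up to
\[
\frac{t^{m-2}}{1-t}\Big(t\prod_{\lambda,\mu,\nu}\big(p_\lambda-\tfrac1{1-t}\big)-\prod_{\lambda,\mu,\nu}\big(p_\lambda-\tfrac t{1-t}\big)\Big).
\]
So $a_{\ra_0}=-1=-a_0$, and $a_u=0$ for the vector $u=(1;1,1,\varnothing)$ fixed by $s_0$, as the proposition predicts.
\end{example}

\subsection{The order of vanishing}

\begin{proposition}\label{p order}
If $d$ is reduced of width $N\ge12$ and $1\le k\le m/12$, then
\[\ord f_k\ge\frac{k\sqrt{\min(k,N)}}{1000}-O(k).\]
\end{proposition}
\begin{proof}
Let $u=(k;\alpha,\beta,\gamma)$ be an index in \eqref{e au} with $a_u\ne0$. By Proposition~\ref{p reflect}, $\ip u{\ra_0}\ne-1$. If $\ip u{\ra_0}\le-2$, apply $s_0$, which lowers the size, and straighten. Repeating this, we reach $v\in\cF$ with $a_v=\pm a_u$, and $u-v$ is a nonnegative combination of simple roots.

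By \eqref{e naive} and Lemma~\ref{l split}(ii) applied to $v$, we have $\ord a_v+\hgt(v)\ge-\ip vv-O(k)$. By Lemma~\ref{l split}(i), $\ip v{d-v}\ge\frac12\ip vd$. Also $\ip{u-v}d\ge0$. So the summand of $u$ has order at least $\frac12kS-O(k)$, where $S$ is defined by
\[kS=\ip ud+\hgt(u-v).\]
We assume $S\le\sqrt N/500$ and prove $S^2\ge k/160$, which suffices.

The dot action preserves $\ip uu+2\hgt(u)$, and $\ip vv\ge0$. Hence
\begin{equation}\label{e upper}
-\ip uu\le2kS .
\end{equation}
We now bound $-\ip uu$ from below. Put $u_{X,i}=k-\alpha_1-\dots-\alpha_i$, and similarly for the other legs. These numbers are nonnegative and weakly decreasing in $i$. The coefficient of $\ra_{X,i}$ in $u-v$ is $u_{X,i}-v_{X,i}$, and
\begin{equation}\label{e gaps}
\ip ud=k\delta+\sum_i\big(u_{X,i}(\lambda_i-\lambda_{i+1})+u_{Y,i}(\mu_i-\mu_{i+1})+u_{Z,i}(\nu_i-\nu_{i+1})\big).
\end{equation}
In particular $\delta\le S$. By Lemma~\ref{l depth}, $|v|\le84kS/N\le k/4$, so $S\ge3/4$. If $u_{X,i}\ge k/2$, then $\hgt(u-v)\ge ik/4$, so $i\le4S$. Thus the first $\lfloor4S\rfloor+1$ parts of $\alpha$ have sum at least $k/2$, and
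\begin{equation}\label{e every}
\alpha\cdot\alpha\ge\frac{k^2}{4(4S+1)}\ge\frac{k^2}{40S}.
\end{equation}

Let $a$ be the least $i$ with $\lambda_i-\lambda_{i+1}\ge N/1000$, or $\infty$ if there is none. Define $b,c$ in the same way from $\mu,\nu$. Put $\epsilon=1000S/N$. If $a$ is finite, then \eqref{e gaps} gives $u_{X,a}\le\epsilon k$, so
\begin{equation}\label{e short}
\alpha\cdot\alpha\ge(1-2\epsilon)k^2/a .
\end{equation}
The bounds \eqref{e every} and \eqref{e short} hold for $\beta$ and $\gamma$ as well.

Suppose $(a,b,c)$ were componentwise at least the triple of lengths of a primitive null triple $\nl$. Then \eqref{e gaps} for $\nl$ would give $\ip\nl d\le|\nl|(S+8N/1000)$, contrary to Lemma~\ref{l depth}. So up to order, $(a,b,c)$ is $(1,*,*)$, $(2,2,*)$, or $(2,3,c)$ with $c\le5$. In the first two cases, use \eqref{e short} for the specified entries and \eqref{e every} for another leg. In the last case, use \eqref{e short} three times and $\frac1{30}\ge\frac1{40S}$. Each time we get
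\[
-\ip uu\ge k^2\Big(\frac1{40S}-3\epsilon\Big)\ge\frac{k^2}{80S}.
\]
Together with \eqref{e upper}, this gives $S^2\ge k/160$.
\end{proof}

\section{Construction of the colors}\label{s colors}

We now prove Theorem~\ref{t colors}. Let $d$ be reduced. The null case is trivial, so assume $\Gamma_d=C_d$. Flip each leg whose shape has more than $N$ rows; such a shape has at most $N$ columns. Let $N_0$ be a sufficiently large absolute constant.

\subsection{Bounded width}
If $N<N_0$, then $C_d$ can be computed in polynomial time. Indeed, after flipping, $N$ variables in each alphabet suffice to find $[s_d]\UU^{-1}$. In the expansion of $\Omega$ into blocks (see the proof of Lemma~\ref{l columns}), the weight of a block is a product of factors depending on two consecutive columns. So $\Omega$ can be computed up to degree $m$ by dynamic programming, with the last column and the accumulated monomial as the state. There are $m^{O(N)}$ states. We then apply \eqref{e hua} to series in $3N$ variables, keeping polynomially many powers of $t$. By Proposition~\ref{p cusp}(iii), we may take the colors to be $1,\dots,C_d(q)$.

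\subsection{Discarding the terms that cancel}
Now let $N\ge N_0$. Rename $f_*$ as $f_m$, and call the integers $1\le k\le m/12$ and $k=m$ the \emph{levels}. Put $p_k=\min(k,N)$.

\begin{lemma}\label{l levels}
For each level $k$, we have $\ord f_k\ge k\sqrt{p_k}/1000-O(k)$. Moreover, $f_k=\sum_Ig_I$, where $I$ runs over the bit strings of some length $n_k=O(k\log2p_k)$. The $g_I$ are integer Laurent series whose coefficients are computable in polynomial time, and
\[|[t^j]g_I|\le(2p_k)^{O(k)}(8/7)^j\qquad(j\ge0).\]
\end{lemma}
\begin{proof}
The order is given by Proposition~\ref{p order} for $k\le m/12$. For $k=m$ it follows from Proposition~\ref{p expansion} and $\ip dd\ge mN/84$.

For $k\le m/12$, use Lemma~\ref{l term} with $p=p_k$. Since $\phi\le3N$, we have $E\ge-3kp_k$. So on the circle $|t|=1-1/(8p_k)$, each term is at most $(2p_k)^{O(k)}$. Cauchy's estimate bounds the coefficients.

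For $k=m$, write $f_m=f-1-\sum_{1\le k\le m/12}f_k$. It remains to expand $f$ itself. Apply Lemma~\ref{l columns} to $\UU^{-1}$ with $p=N$, straighten, and keep the terms that give $s_d$. Complete their splittings to splittings of $d$ by giving $e_j$ the fraction $|e_j|/m$ of each flipped shape. This changes $\sum\ip{e_j}{e_j}$ by at most $3mN$. So by Lemma~\ref{l split}(ii), after multiplication by $t^D$ the exponent in (E2) is at least $-O(mN)$. On $|t|=1-1/(8N)$ we also have $|1/M|\le e^{O(m)}$. Each term is thus at most $N^{O(m)}$ on this circle, and Cauchy's estimate applies again.
\end{proof}

Let $L_k$ be the larger of $0$ and the lower bound on $\ord f_k$ in the lemma, rounded down. Let $\bar g_I$ be obtained from $g_I$ by deleting the powers of $t$ below $L_k$. By Proposition~\ref{p cusp}(iv), $f$ is a power series with $f(0)=1$. So the deleted parts cancel, and
\begin{equation}\label{e truncated}
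f=1+\sum_k\sum_I\bar g_I .
\end{equation}
Put $\|g\|=\sum_j|[t^j]g|(3/4)^j$. Then $\|\bar g_I\|\le(2p_k)^{O(k)}(6/7)^{L_k}$. Hence, once $p_k$ exceeds an absolute constant,
\begin{equation}\label{e theta}
2^{n_k}\|\bar g_I\|\le\theta_k:=2^{-\lfloor k\sqrt{p_k}/10^4\rfloor}.
\end{equation}
The remaining levels have $k=O(1)$. It follows that $\|f\|=O(1)$.

\subsection{A lower bound}

\begin{lemma}\label{l lower}
For $0\le t_0\le1/2$ we have $f(t_0)\ge N^{-O(1)}$.
\end{lemma}
\begin{proof}
We first find $t_1\ge0$ in $[t_0-1/N,t_0]$ with $|f(t_1)|\ge N^{-O(1)}$. If $t_0\le1/N$, take $t_1=0$. Otherwise we use that $f(0)=1$ and $|f|=O(1)$ on $|t|\le3/4$. By Jensen's formula, $f$ has $O(1)$ zeros in $|t|<5/8$. Dividing by their Blaschke product for this disc leaves a bounded zero-free function of modulus at least $1$ at the origin. By Harnack's inequality, its modulus is bounded below on $|t|\le1/2$. Now choose $t_1$ at distance at least a constant times $1/N$ from all the zeros.

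By Proposition~\ref{p cusp}(iii) and (iv), $Mf$ is a polynomial in $t$ with nonnegative coefficients. So $M(t_0)f(t_0)\ge M(t_1)f(t_1)\ge0$. Each shape is a union of at most $N$ rows or columns, and within each of these the hook lengths are distinct. Hence the logarithmic derivative of $M$ is $O(N)$ on $[0,1/2]$, and $M(t_0)/M(t_1)=O(1)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{t colors}}
Let $V=q^D/\prod_h(1-q^{-h})$, a rational number computable in polynomial time. By Lemma~\ref{l lower},
\begin{equation}\label{e big}
C_d(q)\ge N^{-O(1)}V .
\end{equation}
For each term of \eqref{e truncated}, including the term $1$, which we place at level $0$, define the integer
\[v_I=\sum_{j=0}^Dq^{D-j}\,[t^j](M\bar g_I).\]
It is computable in polynomial time, and $C_d(q)=\sum v_I$ because $Mf$ has degree at most $D$. Apart from the fixed factor $(1-t)(t)_\infty^2$, the series $M$ has nonnegative coefficients. So $|v_I|\le KV\|\bar g_I\|$ for an absolute integer constant $K$.

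Let $k_0=\lceil(\log_2N)^{3/4}\rceil$. The levels $k\le k_0$ have $k_0^{O(k_0)}\le N$ indices in all. For each level $k>k_0$, put $w_k=\lfloor KV2^{-n_k}\theta_k\rfloor$, so that $|v_I|\le w_k$ by \eqref{e theta}. Then
\begin{equation}\label{e final}
C_d(q)=w_0+\sum_{k>k_0}\sum_I(v_I+w_k),\qquad
w_0:=\sum_{k\le k_0}\sum_Iv_I-\sum_{k>k_0}2^{n_k}w_k .
\end{equation}
The integer $w_0$ is computable in polynomial time, and $w_0\ge C_d(q)-2KV\sum_{k>k_0}\theta_k$. The last sum is $O(2^{-(\log_2N)^{9/8}/10^4})$, which decays faster than any power of $N$. So by \eqref{e big}, $w_0\ge0$ if $N_0$ is large enough, uniformly in $d$ and $q$.

Every summand in \eqref{e final} is therefore nonnegative. The colors of $d$ are the integers $1\le j\le w_0$, together with the triples $(k,I,j)$ where $k>k_0$ is a level, $I\in\{0,1\}^{n_k}$ and $1\le j\le v_I+w_k$. They have polynomial length and can be verified in polynomial time. This proves Theorem~\ref{t colors}, and with it Theorem~\ref{t main}.\qed

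\section{Symmetries and comparison with the symmetric group}\label{s final}

Permuting $\lambda,\mu,\nu$ amounts to an automorphism of the star, so all six of these symmetries are visible in Theorem~\ref{t rule}. For the hook rule, by contrast, Blasiak \cite{Bla} found that exchanging the two unrestricted shapes is hard to see.

By Hausel's theorem \cite{Hau}, $A_u(0)$ is a root multiplicity. So $P=P_0$ at $q=0$, and every $\Gamma_d(0)$ vanishes. Thus $U_{\lambda\mu\nu}(0)$ counts the Yamanouchi words with no letters, which are elements of $B(n\Lambda_0)$.

Let $\mathfrak u$ be the sum of the root spaces of positive size. At $q=0$, the series $\UU$ is the character of the enveloping algebra of $\mathfrak u$. The Kronecker series $1+\sum g_ds_d=\Exp(XYZ)$ is the character of the largest commutative quotient of this algebra. Hence $g_{\lambda\mu\nu}\le U_{\lambda\mu\nu}(0)$. Passing to this quotient destroys the symmetry under $s_0$, on which both layers of our rule depend.

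\begin{problem}
Among the Yamanouchi elements of $B(n\Lambda_0)$ of content $(n;\lambda,\mu,\nu)$, find an explicit subset of size $g_{\lambda\mu\nu}$. Also find a positive rule for the individual coefficients of $\Gamma_d(q)$. By Theorem~\ref{t rule}, this would give one for the coefficients of $U_{\lambda\mu\nu}(q)$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{Bla} J. Blasiak, \emph{Kronecker coefficients for one hook shape}, S\'em. Lothar. Combin. 77 (2017), B77c.
\bibitem{BS} T. Bozec and O. Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. 292 (2019).
\bibitem{CSV} L. Carlitz, R. Scoville and T. Vaughan, \emph{Enumeration of pairs of sequences by rises, falls and levels}, Manuscripta Math. 19 (1976).
\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem{DHS} B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.
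\bibitem{Hau} T. Hausel, \emph{Kac's conjecture from Nakajima quiver varieties}, Invent. Math. 181 (2010).
\bibitem{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. 177 (2013).
\bibitem{HL} G. Hiss and F. L\"ubeck, \emph{Some observations on products of characters of finite classical groups}, in Finite Groups 2003, de Gruyter, 2004.
\bibitem{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).
\bibitem{JL} A. Joseph and P. Lamprou, \emph{A Littelmann path model for crystals of generalized Kac--Moody algebras}, Adv. Math. 221 (2009).
\bibitem{Jur} E. Jurisich, \emph{Generalized Kac--Moody Lie algebras, free Lie algebras and the structure of the Monster Lie algebra}, J. Pure Appl. Algebra 126 (1998).
\bibitem{Kac} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983.
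\bibitem{Las} A. Lascoux, \emph{Adding $\pm1$ to the argument of a Hall--Littlewood polynomial}, S\'em. Lothar. Combin. 54.
\bibitem{LS} M. Lassalle and M. Schlosser, \emph{Inversion of the Pieri formula for Macdonald polynomials}, Adv. Math. 202 (2006).
\bibitem{LP} A. Lauda and G. Panova, \emph{Two-row Kronecker coefficients via Gaussian forests}, arXiv:2612.11653.
\bibitem{Let} E. Letellier, \emph{Tensor products of unipotent characters of general linear groups over finite fields}, Transform. Groups 18 (2013).
\bibitem{Lit} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. 142 (1995).
\bibitem{Liu} R. I. Liu, \emph{A simplified Kronecker rule for one hook shape}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford, 1995.
\bibitem{Mac2} I. G. Macdonald, \emph{Schur functions: theme and variations}, S\'em. Lothar. Combin. 28 (1992).
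\bibitem{Nak} T. Nakashima, \emph{Polyhedral realizations of cr
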